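\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbf H}
\newcommand{\Fb}{\overline F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Local points of twisted Mumford quotients in all dimensions}
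\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local points, Drinfeld's symmetric space, $p$-adic uniformization, Brauer group}

\begin{abstract}
We determine when a twisted Mumford quotient of Drinfeld's space $\Omega^d_F$ has a point over a finite extension $L$ of $F$, with no restriction on $d$ or $L$. If the residue characteristic does not divide $d$, the answer is a relation between two elements of the uniformizing group. We deduce that for every composite $d$ the necessary condition of Jordan, Livn\'e and Varshavsky is not sufficient.
\end{abstract}
\maketitle

\section{Introduction and notation}

The study of local points on Shimura varieties goes back to Shimura \cite{Sh} over the reals, and to Jordan and Livn\'e \cite{JL} for curves over $p$-adic fields (see \cite{Pa} for function fields). At a prime dividing its discriminant, a Shimura curve is a twisted quotient of the $p$-adic upper half plane. By \cite{RZ,Va}, twisted quotients $X$ of Drinfeld's $(d-1)$-dimensional space over a $p$-adic field $F$ arise in the same way from unitary Shimura varieties.

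Jordan, Livn\'e and Varshavsky \cite[Theorem 4.1]{JLV} found a necessary condition for such an $X$ to have a point over a finite extension $L$ of $F$. It is recalled as (J) below. They proved that it is sufficient when $d$ is prime or divides $[L:F]$, and left open whether it always is. We know of no later progress on this question.

Here we give a necessary and sufficient condition for all $X$ and $L$ (Theorem~\ref{main}): one of finitely many classes in $\Br(L)$, attached to the finite subgroups of the uniformizing lattice, must vanish. Put $r=d/\gcd(d,[L:F])$. If $p\nmid r$, in particular if $p\nmid d$, we reduce the condition to a relation between two elements of the uniformizing group (Theorem~\ref{tame}). We then answer the question above in the negative. In terms of $d$ and of the ramification index and residue degree of $L$, the range in which (J) is always sufficient is exactly the one found in \cite{JLV} (Theorem~\ref{sharp}).

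For $p\mid r$ our criterion remains cohomological, and we show that both features of the tame answer are lost. The existence of points is no longer determined by the ramification index and residue degree (Theorem~\ref{wild}). For instance, there is a threefold $X/\Q_2$ with points over every quadratic extension of $\Q_2$ except $\Q_2(\sqrt3\,)$. Nor can the criterion be restricted to subgroups with a bounded number of generators (Proposition~\ref{many}).

Our notation is as follows. Let $F$ be a finite extension of $\Q_p$ with uniformizer $\varpi$, let $v$ be the valuation of $\Fb$ with $v(\varpi)=1$, and let $F^{(n)}$ be the unramified extension of degree $n$. Fix $d\geq2$, and put $V=F^d$ and $\nu=v\circ\det$. Let $\Omega$ be the complement of the $F$-rational hyperplanes in the projective space of lines in $V$. For a subgroup $\Delta\subset\GL_d(F)$, let $P\Delta$ be its image in $\PGL_d(F)$ and $F[\Delta]$ its linear span in $\End_F V$. If $P\Delta$ is finite, then $V$ is a semisimple $\Delta$-module, and every eigenvalue of an element $\delta\in\Delta$ has valuation $\nu(\delta)/d$.

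Let $\Gamma\subset\GL_d(F)$ be a subgroup such that $P\Gamma$ is a cocompact lattice and $Z\Gamma=\Gamma\cap F^\times$ is not contained in $\cO_F^\times$. Define $k,k_+\geq1$ by $v(Z\Gamma)=k\Z$ and $\nu(\Gamma)=k_+\Z$. For $\Delta\subset\Gamma$ put $\Delta'=\{\delta\in\Delta: dk\mid\nu(\delta)\}$. Let $\gamma\in\Gamma$ act on $F^{\rm nr}$ by $\Fr_F^{\nu(\gamma)}$, where $\Fr$ is the arithmetic Frobenius. The twisted Mumford quotient
\[
X=\Gamma\backslash(\Omega\,\hat\otimes_F F^{\rm nr})
=(\Gamma/\Gamma')\backslash\bigl((\Gamma'\backslash\Omega)\otimes_F F^{(dk)}\bigr)
\]
is a projective variety over $F^{(k_+)}$. It does not change when $\Gamma$ is replaced by $\cO_F^\times\Gamma$, so \emph{we assume throughout that $\cO_F^\times\subset\Gamma$}. In \cite{JLV} it is also assumed that $\det\Gamma\subset Z\Gamma$. Our criteria do not need this, and all our examples satisfy it.

Let $L\subset\Fb$ be a finite extension of $F^{(k_+)}$. Let $e$ and $f$ be its ramification index and residue degree \emph{over $F$}, so that our $f$ is the $fk_+$ of \cite{JLV}, and $r$ is the order of $ef/d$ in $\Q/\Z$. Let $q$ be the size of the residue field of $L$, let $G_L=\Gal(\Fb/L)$, and let $\deg:G_L\to\hat\Z$ be the unramified character with $\deg\Fr_L=1$. The condition of \cite{JLV} reads
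\begin{itemize}
\item[(J)] there is a subgroup $Z\Gamma\subset\Delta\subset\Gamma$ such that $P\Delta$ is finite, $\nu(\Delta)=dk\Z+f\Z$, and $r$ divides the order of $P\Delta'$.
\end{itemize}

\section{A criterion for local points}

\begin{definition}\label{datum}
An \emph{$L$-datum} is a quadruple $(\Delta,N,\iota,\rho)$ of the following kind.

(i) $\Delta$ is a subgroup of $\Gamma$ with $P\Delta$ finite, and $N$ is a normal subgroup of $\Delta$ with $Z\Gamma\subset N\subset\Delta'$.

(ii) $K=F[N]$ is a field, and $\iota:K\to\Fb$ is an $F$-embedding.

(iii) $\rho:G_L\to\Delta/N$ is a continuous homomorphism, and whenever $\delta\in\Delta$ represents $\rho(\sigma)$ we have
\begin{equation}\label{compat}
\nu(\delta)\equiv f\deg\sigma \pmod{dk},\qquad
\iota(\delta x\delta^{-1})=\sigma(\iota x)\quad(x\in K).
\end{equation}
\end{definition}

Choose representatives $\delta_\sigma$ of $\rho(\sigma)$, locally constant in $\sigma$, with $\delta_1=1$. By \eqref{compat},
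\[
c(\sigma,\sigma')=\iota(\delta_\sigma\delta_{\sigma'}\delta_{\sigma\sigma'}^{-1})
\]
is a $2$-cocycle. Its class in $H^2(G_L,\Fb^\times)=\Br(L)$ is independent of the representatives. We call $\inv c\in\Q/\Z$ the \emph{invariant} of the datum. Shrinking $\Delta$, we can always make $\rho$ surjective without changing $c$.

\begin{theorem}\label{main}
$X(L)\neq\emptyset$ if and only if there is an $L$-datum of invariant $0$.
\end{theorem}

\begin{proof}
Viewing $X$ as an $F$-scheme, we have $X(\Fb)=\Gamma\backslash(\Omega(\Fb)\times\Z/dk\Z)$, where $j$ stands for the embedding $\Fr_F^j$ of $F^{(dk)}$. The actions of $\Gamma$ and $G_L$ are
\[
\gamma(P,j)=(\gamma P,\,j-\nu(\gamma)),\qquad \sigma(P,j)=(\sigma P,\,j+f\deg\sigma).
\]
The points lying over the inclusion $F^{(k_+)}\subset\Fb$ are the classes of the pairs $(P,0)$. Hence $X(L)\ne\emptyset$ if and only if, for some $P\in\Omega(\Fb)$, the group
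\[
\cE_P=\{(\gamma,\sigma)\in\Gamma\times G_L:\ \gamma\sigma P=P,\ \ \nu(\gamma)\equiv f\deg\sigma\!\!\pmod{dk}\}
\]
projects onto $G_L$. This description, the finiteness argument that follows, and the use of Hilbert's Theorem 90 are taken from the proof in \cite{JLV}. The main new point is Lemma~\ref{room}.

I) Suppose that $\cE_P$ projects onto $G_L$. Let $\Delta$ be its projection to $\Gamma$, and let $N$ be the stabilizer of $P$ in $\Gamma'$. Then $N\times1$ is the kernel of $\cE_P\to G_L$, so we obtain a continuous homomorphism $\rho:G_L\to\Delta/N$. The reduction map from $\Omega(\Fb)$ to the Bruhat--Tits building is $\GL_d(F)$-equivariant and Galois invariant. So the discrete group $P\Delta$ fixes a point of the building, and is finite.

Let $u\in V\otimes_F\Fb$ span the line $P$. Every $x\in F[N]$ multiplies $u$ by a scalar $\iota(x)$. The homomorphism $\iota$ is injective, since $u$ lies in no proper $F$-rational subspace. Thus $F[N]$ is a field. For $(\delta,\sigma)\in\cE_P$ the vector $\delta\sigma u$ also spans $P$, and
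\[
(\delta x\delta^{-1})(\delta\sigma u)=\delta\sigma(xu)=\sigma(\iota x)\,\delta\sigma u .
\]
So $(\Delta,N,\iota,\rho)$ is an $L$-datum. Writing $\delta_\sigma\sigma u=\lambda_\sigma u$, we find
\begin{equation}\label{cob}
c(\sigma,\sigma')=\lambda_\sigma\,\sigma(\lambda_{\sigma'})\,\lambda_{\sigma\sigma'}^{-1},
\end{equation}
and the invariant is $0$.

II) Conversely, take a datum of invariant $0$ with $\rho$ surjective, and a locally constant $\lambda$ satisfying \eqref{cob}. For a $\Delta$-stable subspace $S\subset V$ put
\[
S_\iota=\{w\in S\otimes_F\Fb:\ xw=\iota(x)w\text{ for all }x\in K\}.
\]
This space has dimension $\dim_KS$ over $\Fb$. By \eqref{compat} the operators $\lambda_\sigma^{-1}(\delta_\sigma\otimes\sigma)$ preserve it, and by \eqref{cob} they define a continuous semilinear action of $G_L$ on it. By Hilbert's Theorem 90, the invariants form an $L$-vector space $U(S)$ with
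\[
\dim_LU(S)=\dim_KS .
\]
It suffices to find $u\in U(V)$ lying in no $F$-rational hyperplane. For then the line $P$ through $u$ belongs to $\Omega(\Fb)$, and $(\delta_\sigma,\sigma)\in\cE_P$ for all $\sigma$.

If $S$ is simple, then $U(S)$ is a vector space over the division algebra $D_S=\End_{F[\Delta]}S$.

\begin{lemma}\label{room}
For every simple submodule $S\subset V$ we have
\[
\dim_{D_S}U(S)\geq d/\dim_FS .
\]
\end{lemma}

\begin{proof}
Let $C$ be the center of $D_S$, and write $[D_S:C]=i^2$ and $m=\dim_{D_S}S$. The image $A$ of $F[\Delta]$ in $\End_FS$ is a central simple $C$-algebra of degree $mi$. Counting dimensions over $F$ gives
\begin{equation}\label{dimU}
\dim_{D_S}U(S)=efm/[K:F].
\end{equation}

We first bound $[K:F]$. Let $K_0\subset K$ be the field fixed under conjugation by $\Delta$. Then $K/K_0$ is Galois, $\Delta$ maps onto its Galois group, and $K_0$ embeds in $C$. The kernel of $K\otimes_{K_0}C\to A$ is a proper ideal stable under $\Gal(K/K_0)$, so it is zero by Galois descent. Thus $A$ contains an \'etale $C$-algebra of dimension $[K:K_0]$, whence $[K:K_0]\leq mi$. By \eqref{compat} we have $\iota(K_0)\subset L$, so the ramification index of $K_0/F$ is at most $e$. Its residue degree is at most the residue degree $f_C$ of $C/F$. Therefore
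\begin{equation}\label{boundK}
[K:F]\leq e\,m\,i\,f_C .
\end{equation}

Next, since $\nu(Z\Gamma)=dk\Z$, by \eqref{compat} there is $\phi\in\Delta$ with $\nu(\phi)=f$. All its eigenvalues have valuation $f/d$, so its determinant on $S$ has valuation $f\dim_FS/d>0$. This determinant equals $\Nm_{C/F}(\Nrd_A\phi)^i$, so its valuation is a multiple of $if_C$. Hence $if_C\leq f\dim_FS/d$. Together with \eqref{dimU} and \eqref{boundK}, this proves the lemma.
\end{proof}

We can now finish the proof of the theorem. Write $V=\bigoplus_S S^{n_S}$, with the $S$ simple and pairwise non-isomorphic. Since $n_S\leq d/\dim_FS$, the lemma provides vectors $u_{S,1},\dots,u_{S,n_S}\in U(S)$ which are linearly independent over $D_S$. Let $u\in U(V)$ have these components, and let $W\subset V$ be the smallest subspace with $u\in W\otimes_F\Fb$. The line through $u$ is preserved by $N$ and by every $\delta_\sigma\otimes\sigma$. Hence $W$ is stable under $N$ and the $\delta_\sigma$, that is, under $\Delta$. If $W\neq V$, some non-zero $F[\Delta]$-linear map $V\to S$ vanishes on $W$. Applying it to $u$ gives a non-trivial $D_S$-linear relation among the $u_{S,j}$, which is impossible. So $W=V$, as required.
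\end{proof}

\begin{remark}
Up to conjugation by $\Gamma$ there are only finitely many $L$-data. Indeed $P\Gamma$ acts properly and cocompactly on the building, so it has finitely many conjugacy classes of finite subgroups, and $L$ has finitely many extensions of each degree.
\end{remark}

\section{The tame case}

Consider an $L$-datum. The group $N\cap\cO_K^\times$ contains $\cO_F^\times$ with finite index, so it is closed in $\cO_K^\times$. Since $N\subset\Delta'$, we obtain a decomposition into normal subgroups of $\Delta$,
\[
N=N_0\times N_t\times N_w .
\]
Here $N_0=\varpi^{k\Z}$, the group $N_t$ is finite of order prime to $p$, and $N_w$ is a pro-$p$ group. Write $c=c_0c_tc_w$ accordingly.

\begin{lemma}\label{split}
a) We have $\inv c=ef/d+\inv c_t+\inv c_w$. The order of $\inv c_t$ is prime to $p$, and that of $\inv c_w$ is a power of $p$.

b) If $\rho$ is unramified, then $\inv c=ef/d$.
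\end{lemma}

\begin{proof}
The exponent of $\varpi$ in $c_0(\sigma,\sigma')$ is $(\nu(\delta_\sigma)+\nu(\delta_{\sigma'})-\nu(\delta_{\sigma\sigma'}))/d$. So $c_0$ is the cup product of $\varpi$ with the coboundary of the unramified character $\sigma\mapsto f\deg\sigma/d\in\Q/\Z$. Its invariant is $ef/d$ by \cite[XIV, \S1]{Se1}. The classes of $c_t$ and $c_w$ come from the cohomology of a finite group with coefficients in $N_t$ and $N_w$, which gives the rest of a). In b), $c_tc_w$ is inflated from a finite unramified extension of $L$ and takes values in its units, so it is a coboundary.
\end{proof}

Let $r_0$ be the largest divisor of $r$ prime to $p$.

\begin{theorem}\label{tame}
a) If $X(L)\neq\emptyset$, then there are $\phi,\tau\in\Gamma$ such that

\noindent{\rm(i)} $\phi$ has finite order in $P\Gamma$, and $\nu(\phi)=f$;

\noindent{\rm(ii)} $\tau$ has finite order prime to $p$;

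\noindent{\rm(iii)} $\phi\tau\phi^{-1}=\zeta\tau^q$, where $\zeta$ has order $r_0$, commutes with $\phi$ and $\tau$, and has irreducible minimal polynomial over $F$.

b) If $p\nmid r$, then the existence of such a pair $(\phi,\tau)$ is equivalent to $X(L)\neq\emptyset$.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{unr}
Let $M\subset\End_FV$ be an unramified field extension of $F$, normalized by $\phi\in\GL_d(F)$. Then $[M:F]$ divides both $d$ and $\nu(\phi)$.
\end{lemma}

\begin{proof}
$V$ is an $M$-vector space, and $\phi$ carries an $\cO_M$-lattice to an $\cO_M$-lattice. Their relative length over $\cO_F$ is $\nu(\phi)$, and it is $[M:F]$ times their relative length over $\cO_M$.
\end{proof}

Let $T$ be the tame quotient of $G_L$. By Iwasawa's theorem \cite[VII, \S5]{NSW}, it is the profinite group with two generators $s,t$ and the one relation $sts^{-1}=t^q$, where $\deg s=1$ and $t$ generates the tame inertia group. Since $\operatorname{cd}_pT=1$, the projection $G_L\to T$ has a continuous homomorphic section \cite[I, \S3.4]{Se2}.

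\begin{lemma}\label{H2}
Let $\mu\subset L^\times$ be a finite subgroup of order $n$ prime to $p$. To a central extension of $T$ by $\mu$ attach the element $\tilde s\tilde t\tilde s^{-1}\tilde t^{-q}\in\mu$, where $\tilde s,\tilde t$ lift $s,t$. This defines an isomorphism
\[
\Br(L)[n]=H^2(G_L,\mu)=H^2(T,\mu)\longrightarrow\mu .
\]
\end{lemma}

\begin{proof}
Inflation is bijective because the wild inertia group is pro-$p$. As $n\mid q-1$, the element does not depend on the lifts, and it is multiplicative under Baer sum. If it is trivial, the presentation of $T$ splits the extension. So we have an injective homomorphism between groups of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
a) By Theorem~\ref{main} there is a datum of invariant $0$ with $\rho$ surjective. By Lemma~\ref{split}, $\inv c_t$ has order $r_0$. The unramified field $F[N_t]$ is normalized by $\Delta$, and $f\in\nu(\Delta)$. So $\iota(N_t)\subset L$ by Lemma~\ref{unr}, and $N_t$ is central in $\Delta$ by \eqref{compat}.

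Regard $T$ as a subgroup of $G_L$ by means of a section. Let $\cE$ be the fiber product of $T$ and the profinite group $\Delta/N_0$ over $\Delta/N$. It is an extension of $T$ by $N_t\times N_w$. Let $J\subset\cE$ be the inverse image of the tame inertia group. Then $N_w$ is a normal Sylow pro-$p$ subgroup of $J$. By the Schur--Zassenhaus theorem it has a closed complement $H$ in $J$, and all such complements are conjugate under $N_w$. Consequently $s$ has a lift $\tilde s\in\cE$ normalizing $H$. Let $\tilde t\in H$ lift $t$. Then
\[
\zeta:=\tilde s\tilde t\tilde s^{-1}\tilde t^{-q}\in H\cap(N_t\times N_w)\subset N_t .
\]
The central extension $\cE/N_w$ represents the restriction of $c_t$ to $T$, and restriction is inverse to inflation. By Lemma~\ref{H2}, $\zeta$ has order $r_0$.

Lift the images of $\tilde s,\tilde t$ in $\Delta/N_0$ to elements $\phi,\tau\in\Delta$ with $\nu(\phi)=f$ and $\nu(\tau)=0$. This is possible by \eqref{compat}, since $\nu(N_0)=dk\Z$. The image of $H$ in $\Delta/N_0$ is finite of order prime to $p$, because $\Delta/N_0$ has an open pro-$p$ subgroup. As $\Delta\cap\ker\nu$ injects into $\Delta/N_0$, we get (ii) and the equality $\phi\tau\phi^{-1}=\zeta\tau^q$. Finally $\zeta$ is central in $\Delta$ and lies in the field $K$, which gives (iii).

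b) Given a pair, put $N=\langle Z\Gamma,\zeta\rangle$ and $\Delta=\langle N,\phi,\tau\rangle$. Then $N$ is central in $\Delta$, and $\Delta/N$ is a finite metacyclic group. Let $\iota$ be any $F$-embedding of the field $K=F[\zeta]$. By Lemma~\ref{unr} its image lies in $L$. For every integer $j$ we have
\[
\phi\tau^j\phi^{-1}=\zeta^j(\tau^j)^q .
\]
So $s\mapsto\phi$, $t\mapsto\tau^j$ defines a homomorphism $\rho_j:G_L\to T\to\Delta/N$, and $(\Delta,N,\iota,\rho_j)$ is an $L$-datum. The same formulas lift $\rho_j$ to the profinite group $\Delta/N_0N_t$, so $\inv c_w=0$. Under the isomorphism of Lemma~\ref{H2}, $c_t$ corresponds to $\iota(\zeta)^j$. Since $\zeta$ has order $r_0=r$, the invariant of $c_t$ runs through $\frac1r\Z/\Z$ as $j$ varies. For some $j$ it equals $-ef/d$, and we conclude by Lemma~\ref{split} and Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{roots}
a) Among the fields $L$ with $p\nmid r$, whether $X(L)$ is empty depends only on $f$ and $r$.

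b) If $X(L)\ne\emptyset$, then $[F(\mu_{r_0}):F]$ divides $\gcd(d,f)$. In particular $L$ contains the $r_0$-th roots of unity.
\end{corollary}

\begin{proof}
Conditions (i)--(iii) involve $L$ only through $f$ and $r_0$. For b), apply Lemma~\ref{unr} to $F[\zeta]$.
\end{proof}

\section{Lattices with prescribed torsion}

To produce examples we need lattices whose finite subgroups are under control. We use the following theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}. Let $Y$ be a smooth geometrically irreducible variety over a number field $E$, and for each $w$ in a finite set of places let a non-empty open subset of $Y(E_w)$ be given. Then there are a finite extension $E'/E$ in which these places split completely, and a point of $Y(E')$ lying in the given open sets at all places above them.

\begin{proposition}\label{lattice}
Let $\Delta\subset\GL_d(F)$ be a subgroup containing $F^\times$ with finite index. Then there is a group $\Gamma\supset\Delta$ with $P\Gamma$ a cocompact arithmetic lattice and $\nu(\Gamma)=\nu(\Delta)$, such that every subgroup of $\Gamma$ with finite image in $P\Gamma$ is conjugate in $\GL_d(F)$ to a subgroup of $\Delta$.
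\end{proposition}

\begin{proof}
I) We first put $G=P\Delta$ in a cocompact lattice. Take an imaginary quadratic field in which $p$ splits, and let $\bH/\Q$ be the projective unitary group of the standard hermitian form in $d$ variables over it. Then $\bH_{\Q_p}\simeq\PGL_d$, and $\bH(\mathbb R)$ is a maximal compact subgroup of $\bH(\mathbb C)$.

The homomorphisms $G\to\bH$ form a closed subvariety of $\bH^G$ defined over $\Q$. By Schur's theory of projective representations, it is geometrically a finite union of conjugacy classes, each defined over $\overline\Q$. Let $Y$ be the class of the inclusion $y:G\to\bH(F)$. It is smooth and irreducible, and its field of definition $E$ is a number field contained in $F$. Under any embedding $\overline\Q\to\mathbb C$, the class $Y(\mathbb C)$ contains a homomorphism into $\bH(\mathbb R)$, and so is stable under complex conjugation. Hence $E$ is totally real, and $Y$ has points at all its infinite places. By Krasner's lemma and weak approximation, $F$ contains a dense totally real number field. Enlarging $E$, we may therefore assume that $E$ is dense in $F$.

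The orbit of $y$ under $\bH(F)$ is open in $Y(F)$, since the orbit map is smooth. Moret-Bailly's theorem now gives a totally real field $E'$, with a place $w$ such that $E'_w=F$, for which a $\PGL_d(F)$-conjugate of $G$ lies in $\bH(E')$. This finite group lies in a compact open subgroup of the group of points of $\bH$ over the finite ad\`eles of $E'$ away from $w$. The intersection of that subgroup with $\bH(E')$ is a cocompact lattice in $\bH(F)$, because $\bH$ is compact at all infinite places \cite[Ch.~5]{PR}. Conjugating back, we get a cocompact arithmetic lattice $\Lambda\supset G$.

II) We remove the unwanted torsion by a variant of the usual proof of Selberg's lemma. Let $\Sigma$ be the inverse image of $\Lambda$ in $\SL_d(F)$. It is a cocompact lattice, hence finitely generated, and it is normalized by $\Delta$. Let $\delta_1,\dots,\delta_n\in\Delta$ represent the elements of $G$. Choose a finitely generated subring $R\subset F$ such that $\GL_d(R)$ contains $\Sigma$ and the $\delta_i$.

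Each $\delta_i^n$ is a scalar. So the differences $\Tr h-\Tr\delta_i$, where $h\in\GL_d(R)$ and $h^n=\delta_i^n$, take only finitely many values. Choose a maximal ideal $\mathfrak m\subset R$ containing none of the non-zero ones. The field $R/\mathfrak m$ is finite. By Selberg's lemma, $\Sigma$ has a torsion-free subgroup $\Sigma_0$ of finite index whose elements are congruent to $1$ modulo $\mathfrak m$. Intersecting its finitely many $\Delta$-conjugates, we may assume that $\Delta$ normalizes $\Sigma_0$.

An element of $\SL_d(F)$ with a scalar power has finite order, so $\Sigma_0\cap\Delta=1$. Put $\Gamma=\Sigma_0\rtimes\Delta$, and let $\theta:\Gamma\to\Delta$ be the projection. Then $P\Gamma$ has finite index in $\Lambda$, and $\nu(\Gamma)=\nu(\Delta)$.

Let $h\in\Gamma$ have a scalar power. We claim that $\Tr h=\Tr\theta(h)$. After scaling, $\theta(h)=\delta_i$ for some $i$. Then $h^n\delta_i^{-n}$ lies in $\Sigma_0$ and has a scalar power, so it is $1$. As $\Tr h\equiv\Tr\delta_i\pmod{\mathfrak m}$, the claim follows from the choice of $\mathfrak m$. Thus, on any subgroup of $\Gamma$ with finite image in $P\Gamma$, the inclusion and $\theta$ are semisimple representations over $F$ with the same character. They are therefore conjugate in $\GL_d(F)$.
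\end{proof}

We write $X_\Delta$ for the quotient attached to such a $\Gamma$. It has $k=1$ and $k_+\Z=\nu(\Delta)$, and $\det\Gamma\subset Z\Gamma=F^\times$. The conditions in Theorems~\ref{main} and~\ref{tame} are invariant under conjugation in $\GL_d(F)$. So \emph{for $X_\Delta$ we need only consider data and pairs contained in $\Delta$}.

Let $\Pi_n$ be the $n\times n$ matrix acting on the standard basis by $\epsilon_i\mapsto\epsilon_{i+1}$ for $i<n$ and $\epsilon_n\mapsto\varpi\epsilon_1$. Thus $\Pi_n^n=\varpi$. As a first application, Corollary~\ref{roots}~b) is sharp.

\begin{corollary}
Fix $F$, $d$ and $L$ with $p\nmid r$. Some twisted Mumford quotient of $\Omega$ has an $L$-point if and only if $h=[F(\mu_r):F]$ divides $\gcd(d,f)$.
\end{corollary}

\begin{proof}
Only the existence remains to be shown. Put $K=F(\mu_r)$, identify $V$ with $K^{d/h}$, and let $\phi=\Pi_{d/h}^{f/h}$. Then $\nu(\phi)=f$, and $\phi$ permutes the coordinate $K$-lines in cycles of length $d/\gcd(d,f)$, a multiple of $r$. Given a generator $\zeta$ of $\mu_r\subset K^\times$, we can therefore find a diagonal matrix $\tau$ with entries in $\mu_r$ such that $\phi\tau\phi^{-1}=\zeta\tau$. Since $\tau^q=\tau$, Theorem~\ref{tame} applies to $X_\Delta$ for $\Delta=F^\times\langle\phi,\tau\rangle$.
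\end{proof}

\section{The wild case}

Corollary~\ref{roots}~a) fails when $r=p$, for every $p$.

\begin{theorem}\label{wild}
Let $F=\Q_p(\mu_p)$, and let $d$ be a multiple of $p$. There are a twisted Mumford quotient $X$ over $F$ and a ramified cyclic extension $L_1/F$ of degree $p$ such that, for every $L$ with $r=p$, condition {\rm(J)} holds and
\[
X(L)\neq\emptyset\iff L\not\supset L_1 .
\]
For $p=2$ one has $L_1=\Q_2(\sqrt3\,)$.
\end{theorem}

\begin{proof}
The field $M=F(\mu_{p^2})$ is cyclic and totally ramified of degree $p$ over $F$. Let $\alpha$ generate $\Gal(M/F)$, and choose $\varpi$ to be a norm from $M$. Put $n=d/p$ and $C=F(x)$ with $x^n=(-1)^{n-1}\varpi$. Then $\Nm_{C/F}x=\varpi$. By the norm functoriality of local class field theory, $x$ is the norm to $C$ of an element $y\in M\otimes_FC$. Identify $V$ with $M\otimes_FC$, and put
\[
\Pi(w)=y\cdot(\alpha\otimes1)(w).
\]
Then $\Pi^p=x$, so $\Pi^d=\pm\varpi$ and $\nu(\Pi)=1$. Let $B\subset M^\times$ be the group of $p^2$-th roots of unity, acting on $V$ by multiplication, and put $\Delta=F^\times B\langle\Pi\rangle$. Then $\Delta'=F^\times B$, the group $P\Delta'$ has order $p$, and conjugation by $\delta\in\Delta$ induces $\alpha^{\nu(\delta)}$ on $M$. Take $X=X_\Delta$. When $r=p$, the subgroup $F^\times B\langle\Pi^f\rangle$ satisfies (J).

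Let $L_1$ be the field cut out by the character
\[
\Gal(\Fb/F)\to\Gal(M/F),\qquad\sigma\mapsto\sigma|_M\cdot\alpha^{-\deg_F\sigma},
\]
where $\deg_F$ is the degree map of $F$. This character is ramified of order $p$. For $p=2$ it is the product of the characters of $\Q_2(\sqrt{-1}\,)$ and $\Q_2(\sqrt{-3}\,)$, so $L_1=\Q_2(\sqrt3\,)$. By definition, $L\supset L_1$ if and only if
\begin{equation}\label{L1}
\sigma|_M=\alpha^{f\deg\sigma}\quad\text{for all }\sigma\in G_L .
\end{equation}

Suppose that \eqref{L1} holds, and let $(\Delta_1,N,\iota,\rho)$ be a datum with $\Delta_1\subset\Delta$. Extend $\iota$ to $M=F[\Delta']$, and let $\bar\rho:G_L\to\Delta/\Delta'$ be induced by $\rho$. By \eqref{L1}, and since $M/F$ is abelian, $(\Delta,\Delta',\iota,\bar\rho)$ is again a datum. It has the same cocycle. But $\bar\rho$ is unramified by \eqref{compat}, so the invariant is $ef/d\neq0$ by Lemma~\ref{split}~b). Hence $X(L)=\emptyset$.

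Suppose that \eqref{L1} fails. Let $\sigma\in G_L$ act on $B$ by $\alpha^{f\deg\sigma}$. This Galois module contains $\mu_p$, but is not isomorphic to $\mu_{p^2}$. So every equivariant homomorphism $B\to\Fb^\times$ is trivial on $\mu_p$. By local Tate duality, the map $H^2(G_L,\mu_p)\to H^2(G_L,B)$ is zero. Therefore the connecting map
\[
\partial:H^1(G_L,B/\mu_p)\to H^2(G_L,\mu_p)=\Br(L)[p]
\]
is onto. Since $r=p$, we can choose a cocycle $\beta$ with $\inv\partial\beta=-ef/d$. Lift it to a normalized locally constant cochain $b_\sigma\in B$, and put $\delta_\sigma=b_\sigma\Pi^{n_\sigma}$, where $0\leq n_\sigma<d$ and $n_\sigma\equiv f\deg\sigma\pmod d$. Then
\[
\delta_\sigma\delta_{\sigma'}\delta_{\sigma\sigma'}^{-1}
=b_\sigma\,\sigma(b_{\sigma'})\,b_{\sigma\sigma'}^{-1}\cdot\Pi^{n_\sigma+n_{\sigma'}-n_{\sigma\sigma'}}\in F^\times .
\]
So the $\delta_\sigma$ define a datum with $N=F^\times$. The power of $\Pi$ is the cocycle of an unramified datum, so the invariant is $\inv\partial\beta+ef/d=0$. Hence $X(L)\neq\emptyset$.
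\end{proof}

For $d=p^2$ this $X$ has points over every extension of $F$ of degree $p$ except $L_1$. The case $p=2$ is the threefold of the introduction.

The reduction to two elements in Theorem~\ref{tame} has no wild analogue either.

\begin{proposition}\label{many}
Let $p$ be odd, suppose that $\mu_p\subset F$, and let $n\geq1$. For some $d$ there are an $X$ and an unramified $L$ with $r=p$ such that $X(L)\neq\emptyset$, but in every datum of invariant $0$ the image of $\rho$ needs at least $2n$ generators.
\end{proposition}

\begin{proof}
Let $Q$ be the free group of exponent $p$ and class $2$ on $x_1,y_1,\dots,x_n,y_n$, and put $z=\prod_i[x_i,y_i]$. Let $W$ be the representation of $Q$ over $F$ induced from a faithful character of $\langle z\rangle$. It is faithful, and only the powers of $z$ act on it as scalars. Put $f=\dim W\geq2n$, $L=F^{(f)}$, $V=F^p\otimes W$, $\phi=\Pi_p\otimes1$ and $\Delta=F^\times\langle\phi\rangle Q$. Take $X=X_\Delta$.

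Every element of $\Delta'=F^\times Q$ is diagonalizable over $F$, so $N=F^\times$ in every datum contained in $\Delta$. Thus $\rho$ has the form $\sigma\mapsto\phi^{\deg\sigma}\beta(\sigma)$, for an arbitrary continuous homomorphism $\beta:G_L\to Q/\langle z\rangle$. The invariant is $1/p+\inv o(\beta)$, where $o(\beta)\in H^2(G_L,\mu_p)$ is the obstruction to lifting $\beta$ to $Q$.

Suppose that the image of $\beta$ has fewer than $2n$ generators, and let $Q_1\subset Q$ be its inverse image. In $[Q,Q]=\bigwedge^2Q^{\rm ab}$ the element $z$ has rank $2n$, so $z\notin[Q_1,Q_1]$. Having exponent $p$, the group $Q_1$ then retracts onto $\langle z\rangle$. So $o(\beta)=0$, and the invariant is $1/p$.

On the other hand, by Demushkin's theorem \cite[VII, \S5]{NSW} the maximal pro-$p$ quotient of $G_L$ has $m=[L:\Q_p]+2\geq2n$ generators and the single relator $u_1^{p^a}[u_1,u_2]\cdots[u_{m-1},u_m]$, with $a\geq1$. Evaluation on this relator identifies $H^2(G_L,\mu_p)$ with $\mu_p$. Send $u_{2i-1}$ to $x_i^j$ and $u_{2i}$ to $y_i$ for $i\leq n$, and send the other generators to $1$. The relator goes to $z^j$. As $j$ varies, we obtain homomorphisms $\beta$ with every possible value of $o(\beta)$. So $X(L)\neq\emptyset$.
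\end{proof}

\section{Sufficiency of condition (J)}

In this section all groups $\Gamma$ satisfy $\det\Gamma\subset Z\Gamma$, as in \cite{JLV}.

\begin{theorem}\label{sharp}
a) For every $F$ and every composite $d$, there are a group $\Gamma$ and an unramified extension $L$ such that {\rm(J)} holds but $X(L)=\emptyset$.

b) Fix $d\geq2$ and $e,f\geq1$. Condition {\rm(J)} implies $X(L)\ne\emptyset$ for all $p$, $F$, $\Gamma$ and $L$ with these invariants if and only if $d$ is prime or $d\mid ef$.
\end{theorem}

\begin{proof}
a) Let $\ell$ be the least prime factor of $d$. Put $f=d/\ell\geq\ell$ and $L=F^{(f)}$, so that $r=\ell$. On $V=F^\ell\otimes F^f$ let $\phi=\Pi_\ell\otimes1$, and let $\tau$ act on the second factor by the permutation matrix of an $\ell$-cycle. The group $\Delta=F^\times\langle\phi\rangle\times\langle\tau\rangle$ has $\Delta'=F^\times\langle\tau\rangle$, and it satisfies (J).

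A non-trivial power of $\tau$ has the eigenvalue $1$, so it does not generate a field. Hence $N=F^\times$ in every datum contained in $\Delta$. Composing with the projection $\Delta\to F^\times\langle\phi\rangle$ gives a datum with the same cocycle and with $\rho$ unramified. By Lemma~\ref{split}~b) every invariant is $1/\ell$, so $X_\Delta(L)=\emptyset$.

b) The ``if'' part is \cite[Theorem 4.1 b)]{JLV}. Suppose that $d$ is composite and $r>1$. Choose a prime $\ell\mid r$, write $r=\ell^br_1$ with $\ell\nmid r_1$, and put $g=\gcd(d,f)$. Consider the conditions

(1) $g>1$;

(2) $d$ has a prime factor $\ell'\neq\ell$;

(3) $b\geq2$.

If none of them holds, then $d=\ell^a$ with $a\geq2$, $r=\ell$ and $\ell\nmid f$. It follows that $\ell\mid e$. Theorem~\ref{wild} with $p=\ell$ then gives a counterexample: take any $L\supset L_1$ with invariants $e$ and $f$.

Otherwise take $F=\Q_p$ with $p\equiv1\pmod r$, and any $L$ with invariants $e$ and $f$. Write diagonal matrices as $(x_i)_{i\in\Z/d\Z}$, and define a subgroup $B_1\subset\mu_{\ell^b}^{\,d}$ as follows. In case (1), require $x_i=1$ whenever $g\mid i$. In case (2), require the product of any $\ell'$ consecutive entries to be $1$. In case (3), take $B_1=\mu_\ell^{\,d}$. In each case $B_1$ is normalized by $\Pi_d^f$ and contains no scalar of order $\ell^b$. The order of $PB_1$ is respectively
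\[
\ell^{b(d-d/g)},\qquad\ell^{b(\ell'-1)},\qquad\ell^{d-1},
\]
and so is divisible by $\ell^b$. Put $B=B_1\times\mu_{r_1}^{\,d}$ and $\Delta=F^\times B\langle\Pi_d^f\rangle$. Then $\Delta'=F^\times B$, and $\Delta$ satisfies (J).

If $X_\Delta(L)\neq\emptyset$, then $\Delta$ contains a pair $(\phi,\tau)$ as in Theorem~\ref{tame}, with $r_0=r$. The element $\tau$ lies in $\Delta'$, so it is diagonal with entries in $\mu_{p-1}$, and $\tau^q=\tau$. Thus $\zeta$ is a commutator, and it lies in $B$ because $\Delta/B$ is abelian. A diagonal matrix with irreducible minimal polynomial is a scalar. So $\zeta^{r_1}$ is a scalar of order $\ell^b$ in $B_1$, a contradiction.
\end{proof}

\begin{thebibliography}{NSW}
\bibitem[JL]{JL} B. W. Jordan and R. Livn\'e, \emph{Local Diophantine properties of Shimura curves}, Math. Ann. \textbf{270} (1985), 235--248.
\bibitem[JLV]{JLV} B. W. Jordan, R. Livn\'e and Y. Varshavsky, \emph{Local points on $P$-adically uniformized Shimura varieties}, arXiv:math/0204361; published as \emph{Local points of twisted Mumford quotients and Shimura curves}, Math. Ann. \textbf{327} (2003), 409--428. Statements and numbering are quoted from the arXiv version.
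\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 181--194.
\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem[Pa]{Pa} M. Papikian, \emph{Local Diophantine properties of modular curves of $\mathcal D$-elliptic sheaves}, arXiv:1006.3237.
\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.
\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, \emph{Period Spaces for $p$-divisible Groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.
\bibitem[Se1]{Se1} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem[Se2]{Se2} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem[Sh]{Sh} G. Shimura, \emph{On the real points of an arithmetic quotient of a bounded symmetric domain}, Math. Ann. \textbf{215} (1975), 135--164.
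\bibitem[Va]{Va} Y. Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES \textbf{87} (1998), 57--119; II, J. Differential Geom. \textbf{49} (1998), 75--113.
\end{thebibliography}
\end{document}
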